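\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Resonances of arbitrary obstacles]{Non-clustering at imaginary
frequencies and resonances of arbitrary obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the scattering matrix $S$ of an arbitrary smooth obstacle in odd
dimension $n\geq3$. We prove that only $O(\sigma^{n-2+2/(n+1)})$ eigenvalues of
$S(i\sigma)-I$ lie in a given dyadic window, which saves a power over the trivial
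bound $O(\sigma^{n-1})$. As a consequence, the optimal lower bound $cr^n$ on the
number of resonances follows from a weak upper bound on the continuation of $S$.
In dimension three, for every large $\sigma$, either there are $c\sigma^3$
resonances of modulus at most $C\sigma$, or
$\|S(-i\sigma)\|\geq\exp(c\sigma^{3/2})$. No assumption of shape, symmetry or
genericity is made. We do not exclude the second alternative, so the
unconditional lower bound remains open.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{The setting}
Let $n\geq3$ be odd. Let $\cO\subset\R^n$ be a non-empty bounded open set with
$C^\infty$ boundary $\Gamma$ and connected complement. The resolvent $R(\lambda)$
of the Dirichlet Laplacian outside $\cO$, taken at energy $\lambda^2$, continues
meromorphically from $\Im\lambda>0$ to $\C$. Its poles are the \emph{resonances}
of $\cO$. We write $N(r)$ for the number of those with modulus at most $r$,
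counted with multiplicity.

For a general obstacle it is known that
\begin{equation}\label{eq:known}
 c\,r^{n-1}\leq N(r)\leq C\,r^n\qquad\text{for large }r.
\end{equation}
The upper bound is due to Melrose \cite{Me84}. The lower bound goes back to Lax and
Phillips \cite{LP69}, see also \cite{Be74}, and counts only purely imaginary
resonances. Whether $N(r)\geq cr^n$ for every obstacle is a long-standing question;
see the introductions of \cite{Ch14,Ch15}. The answer is positive for balls
\cite{Zw89,St06}, and when stable trapping produces enough quasimodes \cite{St99}.
The analogous question in even dimensions was settled by Christiansen \cite{Ch15}.
For potentials, maximal growth is known under genericity or randomness assumptions
\cite{CH05,DV14,Sj14}.

A natural approach is to bound the scattering determinant from below on the
imaginary axis. There
\begin{equation}\label{eq:prod}
 \det S(i\sigma)=\prod_j\big(1+\mu_j(\sigma)\big),
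\end{equation}
where the $\mu_j(\sigma)$ are the eigenvalues of $S(i\sigma)-I$, and about
$\sigma^{n-1}$ of them are exponentially large. In even dimensions the $\mu_j$ are
purely imaginary, so no factor is small. In odd dimensions they are real, and
factors with $\mu_j$ close to $-1$ might cancel the large ones. This could happen
in two ways: many eigenvalues might gather near $-1$, or a few might be extremely
close to it.

\emph{We show that the first mechanism does not occur, for any smooth obstacle.}

\subsection{The results}
Throughout the paper,
\[
 \beta:=\frac{2n}{n+1},\qquad\text{so that}\qquad n-\beta=n-2+\frac2{n+1}.
\]
Our first result bounds the number of eigenvalues in a dyadic window.

\begin{thm}\label{thm:cluster}
For every $A>0$ there exists $C=C(\cO,A)$ such that, for all $\sigma\geq C$ and all
$\tau\geq e^{-A\sigma}$,
\[
 \#\{j:\ \tau\leq|\mu_j(\sigma)|\leq2\tau\}\leq C\sigma^{n-\beta}.
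\]
In particular, $\dim\ker S(i\sigma)\leq C\sigma^{n-\beta}$.
\end{thm}

For a ball the eigenvalues have multiplicities of order $\sigma^{n-2}$, so the
exponent is within $2/(n+1)$ of the best possible. We know of no earlier bound for
general obstacles that is better than $O(\sigma^{n-1})$.

The main application is the following dichotomy, which covers the physical
dimension $n=3$. We set $\|S(\lambda)\|=\infty$ at a pole.

\begin{thm}\label{thm:main}
Let $n\equiv3\pmod4$. There exists $C=C(\cO)$ such that, for every $\sigma\geq C$,
\begin{equation}\label{eq:dich}
 N(C\sigma)\geq\sigma^n/C\qquad\text{or}\qquad
 \|S(-i\sigma)\|\geq\exp(\sigma^\beta/C).
\end{equation}
\end{thm}

Thus an estimate at a \emph{single} frequency produces the optimal number of
resonances at the corresponding scale. Since $\beta>1$, that estimate may be much
weaker than the exponential bound satisfied by the free resolvent.

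\begin{cor}\label{cor:main}
Let $n\equiv3\pmod4$, and suppose that $\log^+\|S(-i\sigma_k)\|=o(\sigma_k^\beta)$
along some sequence $\sigma_k\uparrow\infty$. Then
$\limsup_{r\to\infty}N(r)/r^n>0$. If in addition $\sigma_{k+1}/\sigma_k$ is
bounded, then $N(r)\geq cr^n$ for all large $r$.
\end{cor}

An averaged hypothesis gives the optimal bound in all odd dimensions.

\begin{thm}\label{thm:alln}
Let $n\geq3$ be odd. Suppose that $S$ is of exponential type in the mean, that is,
\begin{equation}\label{eq:type}
 \frac1{r^2}\int_{|\lambda|<r}\log^+\|S(\lambda)\|\,dm(\lambda)=O(r),
 \qquad r\to\infty,
\end{equation}
where $m$ is Lebesgue measure on $\C$. Then $N(r)\geq cr^n$ for all large $r$.
\end{thm}

\begin{rem}
Let $\chi\in C_c^\infty(\R^n)$ equal one on a large ball. The usual representation
of $S$ in terms of the resolvent \cite[Chapter 4]{DZ19} gives
$\|S(\lambda)\|\leq Ce^{C|\lambda|}(1+\|\chi R(\lambda)\chi\|)$. Hence $S$ may be
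replaced by $\chi R\chi$ in the last three statements.
\end{rem}

\subsection{What is not proved}
We do not prove that $N(r)\geq cr^n$ for every obstacle, and we do not improve
\eqref{eq:known} unconditionally. The general a priori bounds away from the
resonances have an exponent of order at least $|\lambda|^n$, see \cite{TZ98}, and
this is too weak to exclude the second alternative in \eqref{eq:dich}. What
Theorem \ref{thm:main} does show is that a counterexample would be very
degenerate. If $n=3$ and $N(r)=o(r^3)$, then
$\|S(-i\sigma)\|\geq\exp(c\sigma^{3/2})$ for \emph{all} large $\sigma$.

\subsection{Connection to earlier methods}
The self-adjoint reduction on the imaginary axis and the comparison with an
inscribed ball come from \cite{LP69}. Deducing the existence of resonances from the
size of a determinant on that axis is the method of \cite{Ch14,Ch15}. Bounding a
determinant by counting its small factors, and separately estimating the smallest
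one, is familiar from the study of randomly perturbed non-self-adjoint operators
\cite{HS08}.

The new ingredient is the proof of Theorem \ref{thm:cluster}, which is
deterministic. It adapts three classical devices: logarithmic convexity as in
\cite{AN67}, traces of self-commutators as in \cite{BS73}, and the Hilbert--Schmidt
form of Fuglede's theorem \cite{We78}. We prove the versions that we use.

\subsection{Structure of the paper}
Section \ref{sec:scat} collects facts about the scattering matrix. Section
\ref{sec:sketch} outlines the proof of Theorem \ref{thm:cluster}, which is carried
out in Sections \ref{sec:sym} and \ref{sec:trunc}. Section \ref{sec:det} describes
the scattering determinant when there are few resonances. The remaining results
are proved in Section \ref{sec:final}.

\subsection{Notation}
We write $h=1/\sigma$. Constants $c,C>0$ may depend on $\cO$ and $A$, but not on
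$\sigma$ or $\tau$, and $a\lesssim b$ means $a\leq Cb$. The outward unit normal of
$\cO$ is $\nu$, and $\nabla$ is the tangential gradient on $\Gamma$, with values in
$\R^n$. We denote by $\Psi^k$ the semiclassical pseudodifferential operators of
order $k$ on $\Gamma$, see \cite[Chapter 14]{Zw12}, and we set
\[
 H:=(1-h^2\Delta_\Gamma)^{1/2}\in\Psi^1 .
\]
Norms of functions are $L^2$ norms.

\section{The scattering matrix}\label{sec:scat}

\subsection{Standard facts}
For $\Im\lambda>0$ let $L(\lambda)$ be the single layer operator on $\Gamma$, whose
kernel is that of $(-\Delta-\lambda^2)^{-1}$ on $\R^n$. Put
$E(\lambda)f(\omega)=\int_\Gamma e^{-i\lambda\omega\cdot y}f(y)\,dy$ for
$\omega\in\Sph$. The scattering matrix is the operator on $L^2(\Sph)$ given by
\begin{equation}\label{eq:S}
 S(\lambda)=I-\tfrac i2(2\pi)^{1-n}\lambda^{n-2}
 E(\lambda)L(\lambda)^{-1}E(\bar\lambda)^* .
\end{equation}
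Let $s(\lambda)=\det S(\lambda)$. We use the following known results. See
\cite[Chapters 3 and 4]{DZ19} and \cite{PZ99,St06} for (i) and (ii), and
\cite{Me88} for (iii).

\begin{prop}\label{prop:std}
\begin{enumerate}
\item[(i)] $S-I$ is a meromorphic family of trace class operators on $\C$,
holomorphic near $\{\Im\lambda\geq0\}$, and $S(\lambda)^{-1}=S(\bar\lambda)^*$. The
poles of $s$ are the resonances and its zeros are their conjugates, with
multiplicities.
\item[(ii)] For $\Im\lambda\geq0$ we have $\log|s(\lambda)|\leq C(1+|\lambda|)^n$.
For $\Im\lambda\geq1$ the $k$-th singular value of $S(\lambda)-I$ is at most
$C\exp(C|\lambda|-k^{1/(n-1)}/C)$.
\item[(iii)] A continuous branch of $\arg s$ on $\R$ satisfies
$\arg s(\lambda)=-\gamma\lambda^n+O(|\lambda|^{n-1})$ as $|\lambda|\to\infty$,
where $\gamma=(2\pi)^{1-n}\operatorname{vol}(B(0,1))\operatorname{vol}(\cO)>0$.
\end{enumerate}
\end{prop}

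By Weyl's product inequality, the $k$-th eigenvalue of $S(\lambda)-I$ obeys the
bound in (ii) with a different constant. Therefore, for $\Im\lambda\geq1$, these
eigenvalues $\mu$ satisfy
\begin{equation}\label{eq:tail}
 \#\{|\mu|\geq\tfrac12\}+\sum_{|\mu|<1/2}|\mu|\leq C|\lambda|^{n-1}.
\end{equation}

\subsection{Imaginary frequencies}
Write $L=L(i\sigma)$, which is a positive operator, and $E=E(i\sigma)$. Let
$Jg(\omega)=g(-\omega)$. Then $E(-i\sigma)=JE$, and \eqref{eq:S} becomes
\[
 S(i\sigma)-I=c_\sigma EL^{-1}E^*J,\qquad
 c_\sigma=\tfrac12(-1)^{(n+1)/2}(2\pi)^{1-n}\sigma^{n-2}.
\]
Hence the non-zero $\mu_j(\sigma)$ are, with multiplicity, the non-zero eigenvalues
of
\begin{equation}\label{eq:K}
 K:=c_\sigma L^{-1/2}E^*JEL^{-1/2}.
\end{equation}
This is a real, self-adjoint, smoothing operator on $L^2(\Gamma)$. We fix a real
orthonormal basis $(e_j)$ with $Ke_j=\mu_je_j$. If $\mu_j\neq0$, then $e_j$ is
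smooth.

\begin{lem}\label{lem:large}
For large $\sigma$, at least $c\sigma^{n-1}$ eigenvalues satisfy
$|\mu_j|\geq e^{c\sigma}$.
\end{lem}

\begin{proof}
Translating $\cO$ does not change $K$, so we may assume that
$\overline{B(0,a)}\subset\cO$. Given a smooth density $f$ on $\partial B(0,a)$, let
$w$ be its single layer potential for $-\Delta+\sigma^2$. Let $\tilde w$ be the
single layer potential of $\tilde f=L^{-1}(w|_\Gamma)$ on $\Gamma$. Then
$\tilde w=w$ outside $\cO$. Denote by $E_a,L_a$ the operators associated with the
ball. Green's formula on a large sphere gives $E\tilde f=E_af$, and the Dirichlet
principle in $\cO$ gives
\[
 \langle L\tilde f,\tilde f\rangle
 =\int_{\R^n}|\partial\tilde w|^2+\sigma^2\tilde w^2
 \leq\int_{\R^n}|\partial w|^2+\sigma^2w^2=\langle L_af,f\rangle .
\]
The forms $c_\sigma\langle JE_af,E_af\rangle$ and $\langle L_af,f\rangle$ are
diagonal in spherical harmonics. In degree $\ell$ their ratio is
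\[
 (-1)^{\ell+(n+1)/2}\,\pi I_p(a\sigma)/K_p(a\sigma),\qquad p=\ell+n/2-1,
\]
where $I_p,K_p$ are the modified Bessel functions. By the Debye asymptotics
\cite[\S10.41]{DLMF}, its modulus is at least $e^{c\sigma}$ when
$a\sigma/4\leq p\leq a\sigma/2$. The harmonics of even degree in this range span a
space of dimension at least $c\sigma^{n-1}$, on which the first form has a fixed
sign. Now apply the min-max principle to the vectors $L^{1/2}\tilde f$.
\end{proof}

\section{Structure of the proof of Theorem \ref{thm:cluster}}\label{sec:sketch}

The kernel of $E^*JE$ is a function of $|x-y|$. Each infinitesimal Euclidean motion
$X$ therefore gives an exact identity $B_XK+KB_X^*=0$, where $B_X\in\Psi^1$ has
symbol
\[
 X(x)\cdot\big((1+|\xi|^2)^{1/2}\nu(x)+i\xi\big).
\]
These identities form an overdetermined system for the kernel of $K$ on
$\Gamma\times\Gamma$. Symbolic calculus cannot be applied to it directly, because
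$K$ is exponentially large.

We therefore truncate $K$ to the spectral window of interest, and obtain a bounded
operator $Z$. The identity forces $B_X$ to move mass preferentially towards larger
values of $|\mu_j|$. Since $B_X$ is normal up to $O(h)$, the net flow across any
level is small. It follows that $Z$ still solves the system, up to an error whose
squared Hilbert--Schmidt norm is $O(h^{2-n})$.

On the characteristic set of the system, $\nu(y)=-\nu(x)$, and $x-y$ is parallel to
both $\nu(x)$ and $\xi$. The first condition gives $x\neq y$, and then the second
gives $\xi=0$. So, up to the error above, $Z$ lives at low frequencies, where there
are few states. The precise statement is the following.

\begin{prop}\label{prop:energy}
In the setting of Theorem \ref{thm:cluster},
\[
 \sum_{\tau\leq|\mu_j|\leq2\tau}\|h\nabla e_j\|^2\lesssim h^{2-n}.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:cluster} (assuming Proposition
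\ref{prop:energy})]
Let $M$ be the number of terms in the sum. By Ky Fan's principle,
$\sum\|\nabla e_j\|^2$ is at least the sum of the $M$ lowest eigenvalues of
$-\Delta_\Gamma$. By Weyl's law this is at least $cM^{(n+1)/(n-1)}-C$. Hence
$M^{(n+1)/(n-1)}\lesssim\sigma^n$, and $n(n-1)/(n+1)=n-\beta$. The last assertion of
the theorem follows by taking $\tau=1$.
\end{proof}

\section{Euclidean symmetries and frequency localization}\label{sec:sym}

From here to the end of Section \ref{sec:trunc}, $h$ is sufficiently small.

\subsection{The intertwining identity}
Let $\Lambda_i$ and $\Lambda_e$ be the positive interior and exterior
Dirichlet-to-Neumann maps of $-\Delta+\sigma^2$. The jump relation gives
$L^{-1}=\Lambda_i+\Lambda_e$. Since $1-h^2\Delta$ is semiclassically elliptic, the
standard boundary parametrix (see e.g.\ \cite{Vo15}) shows that
\[
 h\Lambda_i,\ h\Lambda_e\in H+h\Psi^0 .
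\]
By the functional calculus, $(hL^{-1})^{\pm1/2}\in\Psi^{\pm1/2}$.

Let $X(x)=b+\Omega x$, with $b\in\R^n$ and $\Omega$ real and skew-symmetric. Define
\[
 T_X:=(X\cdot\nu)h\Lambda_i+X\cdot h\nabla,\qquad B_X:=L^{-1/2}T_XL^{1/2}.
\]
These are real operators, and
\begin{equation}\label{eq:B}
 B_X\in(X\cdot\nu)H+X\cdot h\nabla+h\Psi^0 .
\end{equation}
We write $B_1,\dots,B_n$ for the operators corresponding to the coordinate
translations.

\begin{lem}\label{lem:inter}
On smooth functions, $B_XK=-KB_X^*$. Moreover, for all $k\geq0$ and
$w\in L^2(\Gamma)$,
\begin{equation}\label{eq:powers}
 \sum_{i_1,\dots,i_k=1}^n\|B_{i_1}\cdots B_{i_k}Kw\|^2\leq e^{C\sigma}\|w\|^2,
\end{equation}
with $C$ independent of $k$.
\end{lem}

\begin{proof}
If $\Delta v=\sigma^2v$ in $\cO$, then $T_X$ maps $v|_\Gamma$ to
$(hX\cdot\partial v)|_\Gamma$. Apply this to
$v(x)=\int_{\Sph}e^{\sigma\omega\cdot x}g(\omega)\,d\omega$, whose trace is $E^*g$.
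After an integration by parts on the sphere we get
\[
 T_XE^*=E^*t_X,\qquad t_X=b\cdot\omega+h(\Omega\omega)\cdot\partial_\omega .
\]
The first term of $t_X$ is symmetric and anticommutes with $J$. The second is
skew-symmetric and commutes with $J$. Thus $t_XJ$ is skew-symmetric, and so is
$B_XK=c_\sigma L^{-1/2}E^*t_XJEL^{-1/2}$. This is the first claim.

In the same way,
\[
 B_{i_1}\cdots B_{i_k}K
 =c_\sigma L^{-1/2}E^*\,\omega_{i_1}\cdots\omega_{i_k}\,JEL^{-1/2}.
\]
Since $\sum\omega_{i_1}^2\cdots\omega_{i_k}^2=1$ and
$\|L^{-1/2}E^*\|\leq e^{C\sigma}$, we obtain \eqref{eq:powers}.
\end{proof}

\subsection{Frequency localization}
The next lemma turns the exponential bound \eqref{eq:powers} into a uniform one.

\begin{lem}\label{lem:freq}
Let $\mathcal V$ be the span of the $e_j$ with $|\mu_j|\geq e^{-A\sigma}/4$. Then
\[
 \|Hu\|\lesssim\|u\|\quad\text{for }u\in\mathcal V,\qquad
 \dim\mathcal V\lesssim h^{1-n}.
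\]
\end{lem}

\begin{proof}
1. For smooth $u$ put $q_k(u)=\sum\|B_{i_1}\cdots B_{i_k}u\|^2$. The operator
$P=\sum_iB_i^*B_i\in\Psi^2$ is elliptic, with symbol $1+2|\xi|^2$. Hence
$\|Hu\|^2\lesssim\langle Pu,u\rangle=q_1(u)$. Also
$\sum_iB_i^*PB_i\in P^2+h\Psi^3$, so $q_2(u)\geq(1-Ch)\|Pu\|^2$. Together with
$q_1(u)\leq\|u\|\,\|Pu\|$, this gives
\[
 (1-Ch)\,q_1(u)^2\leq q_0(u)\,q_2(u).
\]
Apply this to each $B_{i_1}\cdots B_{i_k}u$, take square roots, and sum using the
Cauchy--Schwarz inequality. With the same constant $C$ for all $k$, we get
\begin{equation}\label{eq:convex}
 (1-Ch)\,q_{k+1}(u)^2\leq q_k(u)\,q_{k+2}(u).
\end{equation}

2. Let $u\in\mathcal V$ have norm one, and set $r_k=q_{k+1}(u)/q_k(u)$ and
$k_0=\lceil\sigma\rceil$. By \eqref{eq:convex}, $r_k\geq(1-Ch)^kr_0\geq cr_0$ for
$k\leq k_0$. On the other hand, $u=Kw$ with $\|w\|\leq4e^{A\sigma}$. So
\eqref{eq:powers} yields
\[
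 (cr_0)^{k_0}\leq q_{k_0}(u)\leq e^{C\sigma}.
\]
Hence $q_1(u)=r_0\lesssim1$, which is the first claim. The second follows from the
min-max principle and Weyl's law on $\Gamma$.
\end{proof}

\section{The truncated operator and the proof of Proposition
\ref{prop:energy}}\label{sec:trunc}

Fix a Lipschitz function $g:[0,\infty)\to[0,1]$ that is supported in $[1/2,4]$ and
equals one on $[1,2]$. Put
\[
 t_j:=|\mu_j|/\tau,\qquad Z:=\tau^{-1}K\,g(|K|/\tau),\qquad \eta:=h^{(2-n)/2}.
\]
We identify $Z$ with its kernel, which is a real, smooth, symmetric function on
$\Gamma\times\Gamma$. In this section $\|Z\|$ is the $L^2$ norm of the kernel. A
subscript or superscript $x$ or $y$ indicates the variable in which an operator
acts. By Lemma \ref{lem:freq},
\begin{equation}\label{eq:Z}
 h\|Z\|^2\lesssim\eta^2,\qquad \|H_xZ\|+\|H_yZ\|\lesssim\|Z\|.
\end{equation}

\subsection{The identity survives truncation}

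\begin{lem}\label{lem:trunc}
For each fixed $X$ and $B=B_X$, we have $\|(B^x+B^y)Z\|\lesssim\eta$.
\end{lem}

\begin{proof}
1. Let $b_{ij}=\langle Be_j,e_i\rangle$. This is well defined if at least one of
$\mu_i,\mu_j$ is non-zero, and no other pairs will occur. Lemma \ref{lem:inter}
gives
\begin{equation}\label{eq:entries}
 \mu_jb_{ij}=-\mu_ib_{ji}.
\end{equation}
Let $\varphi$ be the continuous function that vanishes on $[0,1/4]$, has slope one
on $[1/4,8]$, and is constant on $[8,\infty)$. Since $[B,B^*]\in h\Psi^1$, Lemma
\ref{lem:freq} implies
\[
 \sum_i\varphi(t_i)\big(\|B^*e_i\|^2-\|Be_i\|^2\big)
 \lesssim h\cdot h^{1-n}=\eta^2 .
\]
The left-hand side is the absolutely convergent sum
$\sum_{i,j}\varphi(t_i)(b_{ij}^2-b_{ji}^2)$. Group $(i,j)$ with $(j,i)$ and use
\eqref{eq:entries}. Pairs with $t_i=t_j$ contribute nothing, and we find
\begin{equation}\label{eq:flux}
 \sum_{t_i>t_j}\big(\varphi(t_i)-\varphi(t_j)\big)
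 \Big(1-\frac{t_j^2}{t_i^2}\Big)b_{ij}^2\lesssim\eta^2 .
\end{equation}
All the terms in this sum are non-negative.

2. The function $(B^x+B^y)Z$ is the kernel of the symmetric operator $BZ+ZB^*$. By
\eqref{eq:entries}, its $(i,j)$ entry is
$\tau^{-1}\mu_jb_{ij}(g(t_j)-g(t_i))$. Therefore
\[
 \|(B^x+B^y)Z\|^2=2\sum_{t_i>t_j}t_j^2\big(g(t_i)-g(t_j)\big)^2b_{ij}^2 .
\]
In view of \eqref{eq:flux}, it is enough to check that, for $0\leq t'<t$,
\begin{equation}\label{eq:elem}
 t'^2\big(g(t)-g(t')\big)^2\lesssim
 \big(\varphi(t)-\varphi(t')\big)\big(1-t'^2/t^2\big).
\end{equation}
The left-hand side vanishes unless $t'<4$ and $t>1/2$, so we assume both. If
$t\leq2t'$, then $t,t'\in[1/4,8]$. The right-hand side is then at least
$(t-t')^2/8$, and \eqref{eq:elem} holds because $g$ is Lipschitz. If $t>2t'$, the
right-hand side is at least $\frac14\cdot\frac34$ and the left-hand side is at most
$16$.
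\end{proof}

\subsection{Separating the symmetric and skew-symmetric parts}

\begin{lem}\label{lem:split}
For each fixed $X$,
\begin{align}
 \big\|X(x)\cdot\nu(x)\,H_xZ+X(y)\cdot\nu(y)\,H_yZ\big\|&\lesssim\eta,
 \label{eq:normal}\\
 \big\|X(x)\cdot h\nabla_xZ+X(y)\cdot h\nabla_yZ\big\|&\lesssim\eta .
 \label{eq:tangent}
\end{align}
\end{lem}

\begin{proof}
Write $B_X=U+V$, with $U$ symmetric and $V$ skew-symmetric. Operators acting in
different variables commute, so
\[
 \|(B_X^x+B_X^y)Z\|^2=\|(U^x+U^y)Z\|^2+\|(V^x+V^y)Z\|^2
 +\big\langle([U,V]^x+[U,V]^y)Z,Z\big\rangle .
\]
Since $[U,V]\in h\Psi^1$, the last term is $O(\eta^2)$ by \eqref{eq:Z}. By Lemma
\ref{lem:trunc}, both squared norms on the right are therefore $O(\eta^2)$.
Finally, \eqref{eq:B} shows that $U\in(X\cdot\nu)H+h\Psi^0$ and
$V\in X\cdot h\nabla+h\Psi^0$, and we have $h\|Z\|\lesssim\eta$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:energy}}
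For any fixed $\theta\in C^\infty(\Gamma\times\Gamma)$,
\begin{equation}\label{eq:mult}
 \|\theta\,h\nabla_xZ\|\leq\|\theta H_xZ\|+C\eta .
\end{equation}
Indeed, $\|h\nabla_x(\theta Z)\|\leq\|H_x(\theta Z)\|$, and the commutators of
$\theta$ with $h\nabla_x$ and $H_x$ are $O(h)$ on $L^2$.

1. \emph{Away from the diagonal.} Take $X(x)=\Omega x$ in \eqref{eq:normal} and
\eqref{eq:tangent}. Subtract the corresponding expressions for the coordinate
translations, multiplied by the bounded functions $(\Omega y)_k$. The terms
involving $H_yZ$ and $\nabla_yZ$ cancel. Letting $\Omega$ run through a basis of the
skew-symmetric matrices, we obtain
\begin{equation}\label{eq:wedge}
 \big\|\big((x-y)\wedge\nu(x)\big)H_xZ\big\|\lesssim\eta,\qquad
 \big\|(x-y)\wedge h\nabla_xZ\big\|\lesssim\eta .
\end{equation}
The first estimate and \eqref{eq:mult} give
$\big\|\,|(x-y)\wedge\nu(x)|\,h\nabla_xZ\big\|\lesssim\eta$. Since $\nabla_xZ$ is
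orthogonal to $\nu(x)$, contracting the second with $\nu(x)$ gives
$\big\|\big((x-y)\cdot\nu(x)\big)h\nabla_xZ\big\|\lesssim\eta$. Hence
\begin{equation}\label{eq:far}
 \big\|\,|x-y|\,h\nabla_xZ\big\|\lesssim\eta .
\end{equation}

2. \emph{Near the diagonal.} Choose a real $\chi\in C^\infty(\Gamma\times\Gamma)$
that equals one near the diagonal and is supported where
$d(x,y):=\nu(x)\cdot\nu(y)\geq1/2$. Multiply \eqref{eq:normal} for the $k$-th
translation by $\chi\nu_k(x)$, and sum over $k$. This gives
\[
 \|\chi H_xZ+\chi d\,H_yZ\|\lesssim\eta .
\]
Put $\theta=\chi\sqrt d$. When we expand the square, the cross term is twice
\[
 \langle\theta H_xZ,\theta H_yZ\rangle
 =\langle H_x(\theta Z),H_y(\theta Z)\rangle+O(h\|Z\|^2)\geq-C\eta^2 .
\]
Here we used \eqref{eq:Z} and the fact that $H_x$ and $H_y$ are commuting positive
operators. Thus $\|\chi H_xZ\|\lesssim\eta$, and \eqref{eq:mult} yields
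$\|\chi\,h\nabla_xZ\|\lesssim\eta$.

3. We have $|x-y|\geq c$ on the support of $1-\chi$. Step 2 and \eqref{eq:far}
therefore show that
\[
 \sum_jt_j^2g(t_j)^2\|h\nabla e_j\|^2=\|h\nabla_xZ\|^2\lesssim\eta^2=h^{2-n}.
\]
Since $t_jg(t_j)\geq1$ for $1\leq t_j\leq2$, the proposition follows. This also
completes the proof of Theorem \ref{thm:cluster}. \qed

\section{The determinant when there are few resonances}\label{sec:det}

In this section $\rho$ runs through a sequence tending to infinity such that
\begin{equation}\label{eq:few}
 N(T\rho)=o(\rho^n)\qquad\text{for every fixed }T.
\end{equation}
Fix $T\geq1$. Let $a_1,\dots,a_{m_\rho}$ be the zeros of $z\mapsto s(\rho z)$ in
$|z|<4T$. They lie in the upper half-plane, and $m_\rho=o(\rho^n)$. Set
\[
 \mathcal B(z):=\prod_{j=1}^{m_\rho}\frac{z-a_j}{z-\bar a_j}.
\]

\begin{lem}\label{lem:few}
Uniformly for $|z|\leq T$, we have
$\rho^{-n}\log|s(\rho z)/\mathcal B(z)|\to\gamma\Im z^n$. Consequently,
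\begin{equation}\label{eq:upper}
 \rho^{-n}\log|s(\rho z)|\leq\gamma\Im z^n+o(1),\qquad|z|\leq T,\ \Im z\geq0 .
\end{equation}
\end{lem}

\begin{proof}
The quotient $s(\rho z)/\mathcal B(z)$ is holomorphic and zero-free in $|z|<4T$, and
has modulus one on the real axis. It is therefore a unimodular constant times
$\exp(-i\rho^nF(z))$, where $F(z)=\sum_{l\geq1}f_lz^l$ has real coefficients. The
argument of $\mathcal B$ varies by at most $2\pi m_\rho$ along $\R$. Proposition
\ref{prop:std}(iii) thus gives
\begin{equation}\label{eq:real}
 F(x)\to\gamma x^n\qquad\text{for real }x,\ |x|<4T .
\end{equation}

We now show that $F$ is locally bounded. On the semicircle $z=2Te^{i\vartheta}$,
$0\leq\vartheta\leq\pi$, Proposition \ref{prop:std}(ii) gives
$\Im F\leq C_T+\rho^{-n}\big|\log|\mathcal B|\big|$, while
$\int_0^\pi\big|\log|\mathcal B|\big|\,d\vartheta\leq C_Tm_\rho$. Hence
$\int_0^\pi(\Im F)^+d\vartheta\leq C_T$. We also have
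\[
 \int_0^\pi\Im F\,\sin l\vartheta\,d\vartheta=\tfrac\pi2f_l(2T)^l .
\]
The case $l=1$ shows that
$\int_0^\pi|\Im F|\sin\vartheta\,d\vartheta\leq C_T(1+|f_1|)$. Since
$|\sin l\vartheta|\leq l\sin\vartheta$, it follows that
\[
 |f_l|\leq C_T\,l\,(2T)^{-l}(1+|f_1|).
\]
So the functions $F/(1+|f_1|)$ form a normal family in $|z|<2T$.

If $|f_1|\to\infty$ along a subsequence, a limit function would vanish on the real
axis by \eqref{eq:real}, and yet have derivative $\pm1$ at the origin. Hence $f_1$
is bounded. Vitali's theorem and \eqref{eq:real} now give $F\to\gamma z^n$
uniformly on $|z|\leq T$. The bound \eqref{eq:upper} follows because
$|\mathcal B|\leq1$ in the upper half-plane.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:alln} and Corollary
\ref{cor:main}}\label{sec:final}

\subsection{Proof of Theorem \ref{thm:main}}
1. We claim that there is $T$ such that, for all $\sigma\geq T$,
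\begin{equation}\label{eq:claim}
 N(T\sigma)<\sigma^n/T\quad\Longrightarrow\quad|s(i\sigma)|\leq1 .
\end{equation}
Otherwise there are $\rho_k\geq k$ with $N(k\rho_k)<\rho_k^n/k$ and
$|s(i\rho_k)|>1$. This sequence satisfies \eqref{eq:few}. Since $n\equiv3\pmod4$, we
have $\Im i^n=-1$, and \eqref{eq:upper} at $z=i$ gives a contradiction.

2. We may assume that $-i\sigma$ is not a pole. Split the product \eqref{eq:prod}
into three parts.
\begin{itemize}
\item The factors with $|\mu_j|>2$ have modulus at least one. By Lemma
\ref{lem:large}, their product has modulus at least $e^{c\sigma^n}$.
\item By \eqref{eq:tail}, the product of the factors with $|\mu_j|<1/2$ is at least
$e^{-C\sigma^{n-1}}$.
\item By Theorem \ref{thm:cluster}, there are at most $C\sigma^{n-\beta}$ other
factors. Each has modulus at least
$\|S(i\sigma)^{-1}\|^{-1}=\|S(-i\sigma)\|^{-1}$.
\end{itemize}
Hence, for large $\sigma$,
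\[
 \log|s(i\sigma)|\geq c\sigma^n-C\sigma^{n-\beta}\log^+\|S(-i\sigma)\|.
\]
If $N(T\sigma)<\sigma^n/T$, the left-hand side is non-positive by \eqref{eq:claim},
and so $\log\|S(-i\sigma)\|\geq(c/C)\sigma^\beta$. Enlarging the constant gives
\eqref{eq:dich}. \qed

\subsection{Proof of Corollary \ref{cor:main}}
For large $k$ the second alternative in \eqref{eq:dich} fails at $\sigma_k$, so
$N(C\sigma_k)\geq\sigma_k^n/C$. Both statements follow, the second because $N$ is
non-decreasing. \qed

\subsection{Proof of Theorem \ref{thm:alln}}
Suppose that $N(r_k)\leq\varepsilon_kr_k^n$, where $r_k\to\infty$ and
$\varepsilon_k\to0$. We may assume that $\varepsilon_k\geq1/r_k$. Then the sequence
$\rho=\varepsilon_k^{1/(2n)}r_k$ tends to infinity and satisfies \eqref{eq:few}. Fix
$T\geq4$, and keep the notation $a_j$ of Section \ref{sec:det}.

1. \emph{An almost subharmonic function.} For $\alpha>0$ define
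\[
 \psi_\alpha(z):=\rho^{-n}\max_{0\leq l\leq\alpha\rho^{n-1}}
 \log\operatorname{spr}\big(\wedge^lS(\rho z)^{-1}\big),
\]
where $\operatorname{spr}$ is the spectral radius. Thus $\rho^n\psi_\alpha(z)$ is
the sum of the $\lfloor\alpha\rho^{n-1}\rfloor$ largest values of
$\log^+(1/|\zeta|)$, as $\zeta$ runs through the eigenvalues of $S(\rho z)$. The
function $\psi_\alpha$ vanishes on $\R$, and
\[
 0\leq\psi_\alpha(z)\leq\alpha\rho^{-1}\log^+\|S(\rho\bar z)\|.
\]
By \eqref{eq:type}, for $R\geq1$ and large $\rho$,
\begin{equation}\label{eq:mean}
 \int_{|z|<R}\psi_\alpha\,dm\leq C\alpha R^3,
\end{equation}
with $C$ independent of $\alpha$ and $R$.

By the Gohberg--Sigal factorization \cite[Appendix C]{DZ19}, the order of a pole of
$\wedge^lS^{-1}$ is at most the order of the corresponding zero of $s$. The
logarithm of the spectral radius of a holomorphic family is subharmonic
\cite{Ve68}. Hence $\psi_\alpha-p$ is subharmonic in $|z|<4T$, where
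\[
 p(z):=\rho^{-n}\sum_j\log\frac{8T}{|z-a_j|}\geq0 .
\]
Since $m_\rho=o(\rho^n)$, the integrals of $p$ over this disc and over the segment
$[0,2iT]$ tend to zero.

2. \emph{A lower bound inside the quadrant.} Fix a closed disc $D$ contained in
\[
 \{z:\ |z|<1,\ \pi/n<\arg z<\min(2\pi/n,\pi/2)\}.
\]
Then $\Im z^n<0$ on $D$. By \eqref{eq:tail}, there is $\alpha_0$ such that
$-\rho^{-n}\log|s(\rho z)|\leq\psi_{\alpha_0}(z)+o(1)$ on $D$. Together with
\eqref{eq:upper}, this gives
\begin{equation}\label{eq:lower}
 \psi_{\alpha_0}\geq c_0>0\quad\text{on }D
\end{equation}
for large $\rho$. The constants $\alpha_0$ and $c_0$ do not depend on $T$.

3. \emph{An upper bound on the imaginary axis.} Let $0<\varepsilon<\alpha_0$. By
Theorem \ref{thm:cluster}, $S(i\rho y)$ has $o(\rho^{n-1})$ eigenvalues of modulus
less than $1/2$, uniformly for $0\leq y\leq2T$. (For bounded $\rho y$, use
continuity in the trace norm.) Every other eigenvalue contributes at most
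$\rho^{-n}\log2$ to $\psi_{\alpha_0}$. Therefore
\[
 \psi_{\alpha_0}(iy)\leq\psi_\varepsilon(iy)+o(1).
\]
The sub-mean value inequality on the unit disc centred at $iy$, together with
\eqref{eq:mean}, gives $\psi_\varepsilon(iy)\leq p(iy)+C_T\varepsilon$. Since
$\varepsilon$ is arbitrary,
\begin{equation}\label{eq:axis}
 \int_0^{2T}\psi_{\alpha_0}(iy)\,dy\to0 .
\end{equation}

4. \emph{Conclusion.} For $T\leq R\leq2T$ let $Q_R$ be the part of the disc $|z|<R$
that lies in the first quadrant. For $z\in D$ let $\varpi_z$ be the harmonic measure
of $Q_R$ seen from $z$. Then
\[
 \psi_{\alpha_0}(z)\leq p(z)+\int_{\partial Q_R}\psi_{\alpha_0}\,d\varpi_z .
\]
The conformal map $z\mapsto z^2$ shows that the density of $\varpi_z$ with respect
to arc length is at most $C$ on the imaginary side and at most $CR^{-3}$ on the
circular side, with $C$ independent of $R$. The real side contributes nothing.
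Average over $z\in D$ and $R\in[T,2T]$, and use \eqref{eq:lower}, \eqref{eq:axis} and
\eqref{eq:mean}. We obtain
\[
 c_0\leq o(1)+CT^{-4}\int_{|z|<2T}\psi_{\alpha_0}\,dm\leq o(1)+C\alpha_0/T .
\]
For $T$ large enough this is a contradiction as $\rho\to\infty$. Hence
$\liminf_{r\to\infty}N(r)/r^n>0$. \qed

\end{document}
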